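\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\relint}{relint}

\title{On the stability of the higher-order Godbersen inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The higher-order Godbersen inequality bounds a family of mixed volumes attached to a convex body $K\subset\RR^n$, one for each partition $n=k_0+\cdots+k_p$. Simplices were recently shown to be its only extremizers. We prove a stability version with optimal exponents, valid for all convex bodies and all nontrivial partitions. If the relative deficit is $\delta$, then $K$ differs from a simplex by $O(\delta)$ in volume and by $O(\delta^{1/\kappa})$ in the Banach--Mazur distance, where $\kappa=n-\max_i k_i$. We also prove the related conjecture of F\'ary and R\'edei, in its unbalanced higher-order form, up to an absolute constant.
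\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$. Rogers and Shephard \cite{RS57} showed that every convex body $K\subset\RR^n$ satisfies $\vol_n(K-K)\leq\binom{2n}{n}\vol_n(K)$. Already in 1938, Godbersen \cite{God} had conjectured the finer inequalities
\begin{equation}\label{eq:God}
V(-K[k],K[n-k])\leq\binom nk\vol_n(K),\qquad 0<k<n,
\end{equation}
for the mixed volumes that make up $\vol_n(K-K)$.

Schneider \cite{Sch70} extended the Rogers--Shephard inequality to higher-order difference bodies. The matching extension of \eqref{eq:God} was conjectured by Schneider \cite{Sch00} and independently by Kotrbat\'y \cite{Kot}. To state it, let $\Delta_p:\RR^n\to(\RR^n)^p$ be the diagonal map and $\iota_i:\RR^n\to(\RR^n)^p$ the inclusion of the $i$-th factor. Given $p\geq1$ and a partition $n=k_0+\cdots+k_p$ into \emph{positive} integers, put
\begin{multline*}
\Gamma(K_0,\dots,K_p)=\frac{k_0!\cdots k_p!\,(pn)!}{(n!)^{p+1}}\\
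\times V(-\Delta_pK_0[n-k_0],\iota_1K_1[n-k_1],\dots,\iota_pK_p[n-k_p])
\end{multline*}
and $\Gamma(K)=\Gamma(K,\dots,K)$. Positivity of the parts is no restriction, since zero parts can be deleted and a single nonzero part gives an identity \cite[Remark 3.5]{Kot}.

Kotrbat\'y \cite[Theorem 1.4]{Kot} proved the conjecture for anti-blocking bodies. Kotrbat\'y and Mouamine \cite{KM} then proved \eqref{eq:God} for all bodies, by an argument that works for every $p$. The equality cases were settled by Fry\v s, Kotrbat\'y, Mouamine, and Wang \cite{FKMW} and by Friedland, Putterman, and Szusterman \cite{FPS}. The outcome is the following.

\begin{theorem}[\cite{KM,FKMW,FPS}]\label{thm:known}
If $K\subset\RR^n$ is a convex body with $\interior K\neq\emptyset$, then $\Gamma(K)\leq\vol_n(K)^p$, with equality if and only if $K$ is a simplex.
\end{theorem}

In this paper we determine how fast $K$ approaches a simplex when the deficit
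$$
\delta(K)=1-\frac{\Gamma(K)}{\vol_n(K)^p}
$$
tends to zero. For the partition $(n-1,1)$, a linear bound for the Banach--Mazur distance follows from the stability of the Minkowski measure of asymmetry \cite{Bor,Sch09}. Stability is also known for the Rogers--Shephard inequality, by B\"or\"oczky \cite{Bor}, and for Schneider's inequality, by Brandenberg, Gonz\'alez Merino, and Grundbacher \cite{BGG}. These two inequalities concern sums that contain the term $(n-1,1)$. To our knowledge, no estimate was available for any other single partition. Our main result covers all of them.

\begin{theorem}\label{thm:main}
For each $n\geq2$ there is a constant $C$ with the following property. Let $n=k_0+\cdots+k_p$ be a partition as above and put $\kappa=n-\max_ik_i$. Let $K\subset\RR^n$ be a convex body with $\interior K\neq\emptyset$, let $T$ be a simplex of minimal volume containing $K$, and place the origin at the centroid of $T$. Then
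\begin{gather}
\vol_n(T\setminus K)\leq C\,\delta(K)\vol_n(T),\label{eq:volume}\\
K\subset T\subset\big(1+C\,\delta(K)^{1/\kappa}\big)K.\label{eq:BM}
\end{gather}
For every $n$ and every partition, the exponents $1$ and $1/\kappa$ are best possible, even if other simplices are allowed in place of $T$.
\end{theorem}

In particular, if $d(K)$ is the Banach--Mazur distance from $K$ to a simplex, then \eqref{eq:God} improves to
$$
V(-K[k],K[n-k])\leq\binom nk\Big(1-c\,\big(d(K)-1\big)^{\min\{k,n-k\}}\Big)\vol_n(K)
$$
with $c=c(n)>0$. So the linear stability of the Rogers--Shephard inequality fails for its individual terms with $1<k<n-1$.

The main new tool is an explicit lower bound for $\delta(K)$ in terms of $p+1$ caps of $K$ without a common point (Theorem \ref{thm:caps}). It refines the monotonicity argument of \cite{KM} by means of the valuation property. It may be viewed as a quantitative form of the incidence condition that characterizes equality in \cite{FKMW}. We use Theorem \ref{thm:known} in a compactness argument, so the constant $C$ is not explicit.

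Our second result concerns a strengthening of \eqref{eq:God} that remains open. Write $A\vee B=\conv(A\cup B)$ and, for $0<t<1$,
$$
J_t(K)=\frac{\vol_{pn}\big(-t\Delta_pK\vee(1-t)K^p\big)}{\vol_n(K)^p}.
$$

\begin{conjecture}\label{conj:FR}
Let $S_0\subset\RR^n$ be a simplex with centroid $0$. For each convex body $K\subset\RR^n$ with $\interior K\neq\emptyset$, each $p\geq1$, and each $0<t<1$, there is $x\in K$ with $J_t(K-x)\leq J_t(S_0)$.
\end{conjecture}

The case $p=1$, $t=\frac12$ was conjectured by F\'ary and R\'edei \cite{FR} in 1950. The case $p=1$ is due to Artstein-Avidan, Einhorn, Florentin, and Ostrover \cite{AEFO}, who showed that it implies \eqref{eq:God}. The general form is due to Fry\v s and Kotrbat\'y \cite{FK}. The best general bound we know of is $J_t(K)\leq(1-t)^{(p-1)n}$ for $0\in K$, see \cite{RS58,AEFO,FK}. For fixed $t$ it misses the conjectured value by a factor of order $\sqrt n$. We do not prove the conjecture, but we replace this factor by an absolute constant.

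\begin{theorem}\label{thm:FR}
Let $K\subset\RR^n$ be a convex body with $\interior K\neq\emptyset$ and centroid $0$. For all $p\geq1$ and $0<t<1$,
$$
J_t(K)\leq\min\bigg\{1,\frac{2}{\sqrt{(n+1)t(1-t)}}\bigg\}(1-t)^{(p-1)n}\leq 7\,J_t(S_0).
$$
In particular, $\vol_n(K\vee-K)\leq 2^{n+2}(n+1)^{-1/2}\vol_n(K)$.
\end{theorem}

\section{Background}

Our general reference is \cite{Sch14}. Convex bodies are nonempty, compact, and convex, and a mixed volume with an empty argument is taken to be zero. In Sections \ref{s:proof} and \ref{s:optimal}, the letters $c$ and $C$ denote positive constants that depend only on $n$ and may change from line to line.

\subsection{Mixed volumes}

Mixed volumes are continuous, monotone, and multilinear. Every function $L\mapsto V(L[j],\dots)$ is a valuation. In $\RR^d$ one has
$$
V(K_1,\dots,K_d)=\frac1d\int h_{K_1}\,d\mathsf S(K_2,\dots,K_d),
$$
where $h$ is the support function and $\mathsf S$ the mixed area measure. The restriction of $\mathsf S(K_2,\dots,K_d)$ to an open set depends only on the support functions on that set. For polytopes, its mass at $u$ is the $(d-1)$-dimensional mixed volume of the faces with outer normal $u$.

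\begin{lemma}[{\cite[Theorem 5.3.1]{Sch14}}]\label{lem:proj}
Let $E\subset\RR^d$ be a $j$-dimensional subspace and $\pi:\RR^d\to\RR^d/E$ the quotient map. Choose Lebesgue measures on $E$ and $\RR^d/E$ whose product is $\vol_d$. For convex bodies $L_i\subset E$ and $K_i\subset\RR^d$,
$$
\binom dj V(L_1,\dots,L_j,K_1,\dots,K_{d-j})=V(L_1,\dots,L_j)\,V(\pi K_1,\dots,\pi K_{d-j}).
$$
\end{lemma}

The deficit $\delta$ is affinely invariant and continuous on bodies with interior points. It does not depend on the order of the parts $k_i$ \cite[Remark 3.4]{Kot}.

\subsection{Extreme normal vectors}

An outer normal vector $u\neq0$ of a closed convex set is \emph{$r$-extreme} if it is not a sum of $r+2$ linearly independent outer normal vectors at one boundary point. The summands in such a decomposition are normal at every point where $u$ is normal. Hence extremeness can be checked in the normal cone of any one such point. For a polytope, a vector in the relative interior of the normal cone of a face of codimension $k$ is $(k-1)$-extreme.

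\begin{theorem}[Favard, see {\cite[Theorem 7.6.17]{Sch14}}]\label{thm:Favard}
Let $L\subset K\subset\RR^n$ be convex bodies with interior points and let $1\leq k\leq n$. Then $V(L[k],K[n-k])=\vol_n(K)$ if and only if $h_L(u)=h_K(u)$ for every $(k-1)$-extreme normal vector $u$ of $K$.
\end{theorem}

\subsection{Circumscribed simplices}

\begin{lemma}[see Klee \cite{Klee}]\label{lem:Klee}
If $T$ is a simplex of minimal volume containing a convex body $K$ with interior points, then the centroid of each facet of $T$ belongs to $K$.
\end{lemma}

If $T$ has centroid $0$, it follows that $-\frac1nT\subset K$ and hence $T\subset n^2K$.

\section{An inequality for caps}

For a closed halfspace $H\subset\RR^n$, let $H^*$ be the closure of its complement. For a convex body $K$ and $1\leq k\leq n$, put
$$
\alpha_k(K,H)=\vol_n(K)-V\big((K\cap H^*)[k],K[n-k]\big)\geq0.
$$
Under an affine map applied to both $K$ and $H$, this quantity transforms like a volume.

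\begin{theorem}\label{thm:caps}
Let $K\subset\RR^n$ be a convex body with $\interior K\neq\emptyset$, and let $H_0,\dots,H_p$ be closed halfspaces with $K\cap H_0\cap\cdots\cap H_p=\emptyset$. Then
$$
\delta(K)\geq\prod_{i=0}^p\frac{\alpha_{k_i}(K,H_i)}{\vol_n(K)}.
$$
\end{theorem}

\begin{proof}
Assume $\vol_n(K)=1$. Put $\phi_i=V(\,\cdot\,[k_i],K[n-k_i])$ and $K_i=K\cap H_i^*$. For $0\leq j\leq p$, let $d_j=k_0+\cdots+k_j$. Numbering the factors of $(\RR^n)^{j+1}$ from $0$, define a monotone valuation on this space by
$$
\Phi_j(L)=\frac{k_0!\cdots k_j!\,((j+1)n)!}{d_j!\,(n!)^{j+1}}\,V\big(L[d_j],\iota_0K[n-k_0],\dots,\iota_jK[n-k_j]\big).
$$
Then $\Phi_0=\phi_0$. If we expand $\Phi_j(L\times M)$ by multilinearity, only the term with $k_j$ copies of $M$ survives, for reasons of dimension. Lemma \ref{lem:proj} therefore gives
\begin{equation}\label{eq:product}
\Phi_j(L\times M)=\Phi_{j-1}(L)\,\phi_j(M),\qquad L\subset(\RR^n)^j,\ M\subset\RR^n.
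\end{equation}
In particular, $\Phi_j(K^{j+1})=1$. Applying Lemma \ref{lem:proj} to the diagonal, with quotient map $(x_0,\dots,x_p)\mapsto(x_1-x_0,\dots,x_p-x_0)$, we obtain as in \cite{KM}
$$
\Phi_p(\Delta_{p+1}K)=\Gamma(K).
$$

Write $H_i=\{f_i\leq0\}$ with $f_i$ affine. The image of $K$ under $(f_0,\dots,f_p)$ is compact, convex, and disjoint from the closed negative orthant. So some combination of the $f_i$ with nonnegative coefficients is positive on $K$. After a small perturbation all coefficients are positive, and after rescaling we may assume $f_0+\cdots+f_p>0$ on $K$. Put
$$
L_j=\{(x_0,\dots,x_j)\in K^{j+1}\mid f_0(x_0)+\cdots+f_j(x_j)\geq0\}.
$$
Then $L_0=K_0$ and $\Delta_{p+1}K\subset L_p$.

For $j\geq1$, the convex set $L_j$ is the union of $L_j\cap(L_{j-1}\times K)$ and $L_j\cap(K^j\times K_j)$. These two sets intersect in $L_{j-1}\times K_j$. The valuation property, monotonicity, and \eqref{eq:product} yield
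$$
\Phi_j(L_j)\leq\Phi_{j-1}(L_{j-1})+\phi_j(K_j)-\Phi_{j-1}(L_{j-1})\,\phi_j(K_j).
$$
This says that $1-\Phi_j(L_j)\geq\big(1-\Phi_{j-1}(L_{j-1})\big)\alpha_{k_j}(K,H_j)$. Since $\delta(K)\geq1-\Phi_p(L_p)$, the theorem follows by induction.
\end{proof}

\begin{lemma}\label{lem:alpha}
Assume that $\partial H$ meets $\interior K$.
\begin{enumerate}
\item[(a)] The number $\alpha_k(K,H)$ depends only on $H$ and $K\cap H$.
\item[(b)] The function $\alpha_k(\,\cdot\,,H)$ is continuous at $K$.
\item[(c)] If the face of $K$ exposed by some $(k-1)$-extreme normal vector lies in $\interior H$, then $\alpha_k(K,H)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=K\cap H$, $K^*=K\cap H^*$, and $B=K\cap\partial H$. Then $h_K=\max\{h_M,h_{K^*}\}$ and $h_B=\min\{h_M,h_{K^*}\}$. On the open set $\omega=\{h_K>h_{K^*}\}=\{h_M>h_B\}$ we thus have $h_K=h_M$ and $h_{K^*}=h_B$. Telescoping gives
\begin{align*}
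\alpha_k(K,H)&=\frac1n\sum_{j=0}^{k-1}\int_\omega(h_K-h_{K^*})\,d\mathsf S(K^*[j],K[n-1-j])\\
&=\frac1n\sum_{j=0}^{k-1}\int_\omega(h_M-h_B)\,d\mathsf S(B[j],M[n-1-j]),
\end{align*}
which proves (a). Part (b) holds because $K\cap H^*$ varies continuously. Part (c) is Theorem \ref{thm:Favard} with $L=K^*$.
\end{proof}

\section{Proof of the stability estimates}\label{s:proof}

We order the parts so that $k_0$ is the largest. Then $\kappa=n-k_0=k_1+\cdots+k_p$.

Let $S=\conv\{0,e_1,\dots,e_n\}$, with barycentric coordinates $y_0=1-\sum_jx_j$ and $y_j=x_j$ for $j\geq1$. Affine symmetries of $S$ permute these coordinates arbitrarily. We write $z_0(x)\leq\cdots\leq z_n(x)$ for the barycentric coordinates of $x$ in increasing order. For a convex body $K\subset S$ with interior points, put
$$
\eta(K)=1-\frac{\vol_n(K)}{\vol_n(S)},\qquad\Lambda(K)=1-\frac{\Gamma(K)}{\Gamma(S)}.
$$
Since $\Gamma(S)=\vol_n(S)^p$, we have
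\begin{equation}\label{eq:Lambda}
\Lambda=1-(1-\delta)(1-\eta)^p\leq\delta+p\eta.
\end{equation}

The main task is to bound $\eta$ by a multiple of $\delta$. We treat separately the part of $S\setminus K$ near the faces of codimension two and the part near the interiors of the facets.

\subsection{Faces of codimension at least two}

\begin{lemma}\label{lem:corner}
Let $0<a_1\leq\cdots\leq a_n<1$ and $K\subset K':=S\cap\{\sum_jx_j/a_j\geq1\}$. Then
$$
\Lambda(K)\geq c\,a_1\prod_{j=k_0+2}^na_j.
$$
\end{lemma}

\begin{proof}
Let $\mathcal R=(\iota_1S[n-k_1],\dots,\iota_pS[n-k_p])$. By monotonicity,
\begin{equation}\label{eq:loss}
\Lambda(K)\geq c\Big(V(-\Delta_pS,-\Delta_pK'[\kappa-1],\mathcal R)-V(-\Delta_pK'[\kappa],\mathcal R)\Big).
\end{equation}
This difference is the integral of a nonnegative function against the measure $\mathsf S(-\Delta_pK'[\kappa-1],\mathcal R)$. We will keep only one atom of that measure.

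Put $B=\{k_0+2,\dots,n\}$, so that $|B|=\kappa-1$, and define $u_0\in\RR^n$ by
$$
\langle u_0,x\rangle=-\sum_{j\in B}\frac{x_j}{a_j}-\sum_{j\notin B}\frac{x_j}{a_1}.
$$
We have $h_S(u_0)=0$ and $h_{K'}(u_0)=-1$. The latter value is attained on the simplex $Q=\conv\{a_je_j\mid j\in B\cup\{1\}\}$. Up to an additive constant, $\langle u_0,\cdot\rangle$ equals $\sum_{j\in B\cup\{0\}}\gamma_jy_j$, where $\gamma_0=1/a_1$ and $\gamma_j=1/a_1-1/a_j\geq0$.

Split $B\cup\{0\}$ into sets $I_1,\dots,I_p$ with $|I_i|=k_i$, and let $u_i$ be the gradient of $-\sum_{j\in I_i}\gamma_jy_j$. The face of $S$ exposed by $u_i$ contains the $(n-k_i)$-dimensional face $F_i=S\cap\{y_j=0,\ j\in I_i\}$. The vector $U=(u_1,\dots,u_p)$ satisfies $\langle U,-\Delta_px\rangle=\langle u_0,x\rangle$. Hence $h_{-\Delta_pS}(U)-h_{-\Delta_pK'}(U)=1$, which is also the length of the range of $\langle U,\cdot\rangle$ on the segment $-\Delta_p[0,a_1e_1]$. By Lemma \ref{lem:proj} for the hyperplane $U^\perp$, the atom at $U/|U|$ contributes at least
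$$
V\big(-\Delta_p[0,a_1e_1],-\Delta_pQ[\kappa-1],\iota_1F_1[n-k_1],\dots,\iota_pF_p[n-k_p]\big)
$$
to the difference in \eqref{eq:loss}.

Now apply Lemma \ref{lem:proj} to the subspace parallel to $F_1\times\cdots\times F_p$. In suitable coordinates on the quotient, $\Delta_px$ is sent to the linear part of $(y_j(x))_{j\in B\cup\{0\}}$. This map has determinant $\pm1$ on the span of the $e_j$ with $j\in B\cup\{1\}$. So the last mixed volume is a positive constant times
$$
V([0,a_1e_1],Q[\kappa-1])=\vol_\kappa\big(\conv(Q\cup\{0\})\big)=\frac{a_1}{\kappa!}\prod_{j\in B}a_j.\qedhere
$$
\end{proof}

\begin{corollary}\label{cor:boundary}
Let $K\subset S$. Every $x\in\interior S\setminus K$ satisfies $z_0(x)^\kappa\leq C\Lambda(K)$. Moreover, for $0<\theta<1$,
\begin{equation}\label{eq:boundary}
\vol_n\{x\in S\setminus K\mid z_1(x)\leq\theta\}\leq C\Lambda(K)\int_0^\theta\big(\log\tfrac1r\big)^{n-2}\,dr.
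\end{equation}
\end{corollary}

\begin{proof}
Choose an affine function $f=\sum_j\gamma_jy_j$ with $f\geq0$ on $K$ and $f(x)<0$. After permuting the vertices and rescaling $f$, we may assume $\gamma_0y_0(x)=\min_j\gamma_jy_j(x)=-1$. Then $\gamma_0\leq-1$ and $\gamma_jy_j(x)\leq n$ for all $j$. With $a_j=y_j(x)/(n+2)$ we obtain
$$
f(a_je_j)=\gamma_0(1-a_j)+\gamma_ja_j\leq-1+\frac{n+1}{n+2}<0.
$$
Also $f(0)<0$, so $K$ misses $\conv\{0,a_1e_1,\dots,a_ne_n\}$. The $j$-th smallest of the numbers $a_1,\dots,a_n$ is at least $z_{j-1}(x)/(n+2)$. Lemma \ref{lem:corner} thus gives
$$
\Lambda(K)\geq c\,z_0(x)\prod_{k_0<j<n}z_j(x).
$$
The product on the right has $\kappa$ factors in total, which proves the first claim. Since $k_0\geq1$, we also get $z_0\leq C\Lambda(K)/(z_2\cdots z_{n-1})$ on $\interior S\setminus K$.

For each ordering of the barycentric coordinates, use $z_0,\dots,z_{n-1}$ as variables. Integrating first over $z_0$, then over $z_2,\dots,z_{n-1}\in[z_1,1]$, and finally over $z_1\leq\theta$ gives \eqref{eq:boundary}.
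\end{proof}

\subsection{Facets}

Near a facet we will magnify $K$ in the transversal direction. The next lemma provides a suitable cap in the limit.

\begin{lemma}\label{lem:function}
Let $\Sigma\subset\RR^{n-1}$ be an $(n-1)$-simplex and $1\leq k\leq n-1$. Let $g:\Sigma\to[0,\infty]$ be convex and lower semicontinuous, and assume that $g$ is finite and not affine on $\interior\Sigma$. Then there are a face $F$ of $\Sigma$ with $k$ vertices and an affine function $l$ such that
\begin{enumerate}
\item[(i)] $\min_\Sigma(g-l)=0$, and $(\nabla l,-1)$ is a $(k-1)$-extreme normal vector of the epigraph of $g$;
\item[(ii)] $l<g$ on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose there is no such pair. Fix a face $F$ with $k$ vertices and let $F'$ be the opposite face. Let $\pi:\RR^{n-1}\to\RR^{n-k}$ list the barycentric coordinates belonging to the vertices of $F'$. For an affine function $l_0$, define
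$$
\bar g(v)=\min\{(g-l_0)(w)\mid w\in\Sigma,\ \pi w=v\},\qquad v\in\pi\Sigma.
$$
This function is convex, lower semicontinuous, and finite in the interior. It satisfies $\bar g(0)=\min_F(g-l_0)$ and $\bar g(\pi b)=(g-l_0)(b)$ for $b\in F'$.

Let $v$ be an interior point where $\bar g$ is differentiable, let $\tau$ be the tangent affine function at $v$, and put $l=l_0+\tau\circ\pi$. Then $l\leq g$, with equality at some $w_0\in\pi^{-1}(v)$. We claim that (i) holds. Otherwise $u=(\nabla l,-1)$ is a sum of $k+1$ linearly independent normal vectors at $(w_0,g(w_0))$. The vectors $(\nabla\langle\xi,\pi(\cdot)\rangle,0)$ with $\xi\in\RR^{n-k}$ form a subspace of dimension $n-k$ in $\RR^n$, so it meets the span of the summands nontrivially. Hence, for some small $\xi\neq0$, both vectors $u\pm(\nabla\langle\xi,\pi(\cdot)\rangle,0)$ are normal at the same point. This means that $\bar g\geq\tau\pm\langle\xi,\cdot-v\rangle$, contradicting differentiability.

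Consequently (ii) fails, that is, $\tau(0)=\bar g(0)$. So $\bar g(0)$ is finite and $\bar g$ is affine on $[0,v]$. Points of differentiability are dense, so the same holds for all interior $v$. By convexity and lower semicontinuity it also holds for $v=\pi b$ with $b\in\relint F'$. For $a\in F$ and $0<r<1$, the inequality $g-l_0\geq\bar g\circ\pi$ now gives
$$
g((1-r)a+rb)\geq(1-r)\big(l_0(a)+\min_F(g-l_0)\big)+r\,g(b).
$$
The supremum over $l_0$ of the bracket on the right is $g(a)$. Together with convexity, this yields
$$
g((1-r)a+rb)=(1-r)g(a)+r\,g(b).
$$

Let $G$ be the $1$-homogeneous extension of $g$ to $(0,\infty)^n$, in barycentric coordinates $\beta_1,\dots,\beta_n$. We have shown that $G$ is a function of the coordinates of $F$ plus a function of those of $F'$. Any two vertices can be separated by a suitable pair $F,F'$, so $\partial_i\partial_jG=0$ for $i\neq j$ in the sense of distributions. Euler's relation $\sum_j\beta_j\partial_j\partial_iG=0$ then gives $\partial_i^2G=0$. Thus $G$ is linear, contrary to the assumption.
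\end{proof}

\begin{proposition}\label{pro:facet}
Let $K_m\subset S$ be convex bodies that contain the centroids of the facets of $S$. Assume $K_m\to S$, $\eta_m:=\eta(K_m)>0$, and $\delta(K_m)/\eta_m\to0$. Then there is a subsequence along which, for every $\theta>0$,
$$
\vol_n\{x\in S\setminus K_m\mid z_1(x)>\theta\}=o(\eta_m).
$$
\end{proposition}

\begin{proof}
By symmetry, it suffices to treat the points whose smallest barycentric coordinate is $y_n$. Write $x=(w,s)\in\RR^{n-1}\times\RR$, and let $\Sigma\times\{0\}$ be the facet $\{y_n=0\}$ of $S$. Put
$$
g_m(w)=\min\{s\mid(w,s)\in K_m\}.
$$
If $D\subset\interior\Sigma$ is compact, then $D\times\{s_0\}\subset K_m$ for some $s_0>0$ and all large $m$. So $g_m$ is defined on $D$, and $\int_Dg_m\leq\vol_n(S\setminus K_m)\leq\eta_m$.

The functions $g_m/\eta_m$ are therefore nonnegative, convex, and locally bounded in $L^1$. After passing to a subsequence, they converge locally uniformly on $\interior\Sigma$ to a finite convex function $g\geq0$. It vanishes at the centroid of $\Sigma$.

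We claim that $g=0$. Suppose not. Then $g$ is not affine. Let $E$ be the closure of its epigraph, and apply Lemma \ref{lem:function} with $k=k_0$ to the function with epigraph $E$. With the resulting $F$ and $l$, put $f(w,s)=s-l(w)$ and choose $0<\varepsilon<\min_F(g-l)$. Consider the stretched bodies
$$
E_m=\{(w,s/\eta_m)\mid(w,s)\in K_m\}\subset\Sigma\times[0,\infty).
$$
Their indicator functions converge almost everywhere to that of $E$. For each $R>0$, the convex bodies $E_m\cap\{f\leq R\}$ are uniformly bounded, so they converge to $E\cap\{f\leq R\}$ in the Hausdorff metric.

Let $H_{0,m}$ be the halfspace $\{(w,s)\mid f(w,s/\eta_m)\leq\varepsilon\}$. By the three parts of Lemma \ref{lem:alpha},
\begin{align*}
\frac{\alpha_{k_0}(K_m,H_{0,m})}{\eta_m}&=\alpha_{k_0}\big(E_m\cap\{f\leq2\varepsilon\},\{f\leq\varepsilon\}\big)\\
&\longrightarrow\alpha_{k_0}\big(E\cap\{f\leq2\varepsilon\},\{f\leq\varepsilon\}\big)>0.
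\end{align*}

Split the indices of the $\kappa$ vertices of $\Sigma$ outside $F$ into sets $I_1,\dots,I_p$ with $|I_i|=k_i$, and put $y_{I_i}=\sum_{j\in I_i}y_j$. Since $\eta_m\to0$, the caps $K_m\cap H_{0,m}$ converge to the vertical projection of $E\cap\{f\leq\varepsilon\}$. By the choice of $\varepsilon$, this is a compact subset of $(\Sigma\setminus F)\times\{0\}$. Hence there is $0<\sigma<1$ such that $y_{I_1}+\cdots+y_{I_p}>p\sigma$ on these caps for large $m$. With $H_i=\{y_{I_i}\leq\sigma\}$ we get
$$
K_m\cap H_{0,m}\cap H_1\cap\cdots\cap H_p=\emptyset.
$$
The interior of $H_i$ contains the face $S\cap\{y_{I_i}=0\}$, which has codimension $k_i$. By Lemma \ref{lem:alpha}, $\alpha_{k_i}(K_m,H_i)\to\alpha_{k_i}(S,H_i)>0$. Theorem \ref{thm:caps} now gives $\liminf\delta(K_m)/\eta_m>0$, a contradiction. Thus $g=0$.

Finally, let $(w,s)\in S\setminus K_m$ have $y_j>\theta$ for all $j<n$. Then $w$ lies in a compact set $D\subset\interior\Sigma$ that depends only on $\theta$. For large $m$ we have $\{z_0\geq\theta/2\}\subset K_m$. So $s<\theta/2$ and $(w,\theta/2)\in K_m$, whence $s<g_m(w)$. The set of such points has volume at most $\int_Dg_m=o(\eta_m)$.
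\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of \eqref{eq:volume} and \eqref{eq:BM}]
There are finitely many partitions of $n$, so we may fix one. By affine invariance we may assume $T=S$.

Suppose \eqref{eq:volume} fails for every $C$. Then there are bodies $K_m$, each having $S$ as a circumscribed simplex of minimal volume, such that $\eta_m=\eta(K_m)>0$ and $\delta(K_m)/\eta_m\to0$. By Lemma \ref{lem:Klee}, each $K_m$ contains the centroids of the facets of $S$. So a subsequence converges to a body $K_\infty\subset S$ with interior points and $\delta(K_\infty)=0$. By Theorem \ref{thm:known}, $K_\infty$ is a simplex. Any slight dilate of $K_\infty$ about its centroid contains $K_m$ for large $m$, so the minimality of $S$ forces $K_\infty=S$.

Proposition \ref{pro:facet}, together with \eqref{eq:boundary} and \eqref{eq:Lambda}, gives along a subsequence
$$
\eta_m\vol_n(S)\leq o(\eta_m)+C\big(\delta(K_m)+p\eta_m\big)\int_0^\theta\big(\log\tfrac1r\big)^{n-2}\,dr
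$$
for every $0<\theta<1$. Dividing by $\eta_m$ and letting first $m\to\infty$ and then $\theta\to0$, we get $\vol_n(S)\leq0$. This contradiction proves \eqref{eq:volume}.

By \eqref{eq:volume} and \eqref{eq:Lambda}, $\Lambda(K)\leq C\delta(K)$. Corollary \ref{cor:boundary} then shows that $K$ contains $\{z_0>r\}$, where $r=C\delta(K)^{1/\kappa}$. Move the origin to the centroid of $T$. If $(n+1)r\leq\frac12$, we obtain $(1-(n+1)r)T\subset K$, and so $T\subset(1+2(n+1)r)K$. Otherwise \eqref{eq:BM} follows from $T\subset n^2K$.
\end{proof}

\section{Optimality of the exponents}\label{s:optimal}

Recall that $d(K)$ is the least $r$ such that $T\subset K\subset x+rT$ for some simplex $T$ and some point $x$. Monotonicity gives, for every partition,
\begin{equation}\label{eq:Lip}
\delta(K)\leq1-d(K)^{-pn}\leq pn\big(d(K)-1\big).
\end{equation}
The next proposition completes the proof of Theorem \ref{thm:main}.

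\begin{proposition}
For all sufficiently small $\varepsilon>0$, the following holds.
\begin{enumerate}
\item[(a)] The body $K_\varepsilon=S\cap\{\sum_jx_j\geq\varepsilon\}$ satisfies $\delta(K_\varepsilon)\leq C\varepsilon^\kappa$ and $d(K_\varepsilon)\geq1+c\varepsilon$.
\item[(b)] Let $q=\frac{1+\varepsilon}{n}(e_1+\cdots+e_n)$ and $L_\varepsilon=\conv(S\cup\{q\})$. Then $\delta(L_\varepsilon)\leq C\varepsilon$, and $\vol_n(T\setminus L_\varepsilon)\geq c\varepsilon\vol_n(T)$ for every simplex $T\supset L_\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $S=K_\varepsilon\cup\varepsilon S$, and $\Gamma$ is a monotone valuation of degree $n-k_i$ in its $i$-th argument. Replace the arguments of $\Gamma(S,\dots,S)$ by $K_\varepsilon$ one at a time. The $i$-th replacement lowers the value by at most $\varepsilon^{n-k_i}\Gamma(S)$. Hence $\delta(K_\varepsilon)\leq\Lambda(K_\varepsilon)\leq(p+1)\varepsilon^\kappa$.

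For the partition $(n-1,1)$, Lemma \ref{lem:corner} and \eqref{eq:Lambda} show that the deficit of $K_\varepsilon$ is at least $c\varepsilon-\varepsilon^n$. The bound on $d(K_\varepsilon)$ follows from \eqref{eq:Lip}.

(b) The first claim follows from $S\subset L_\varepsilon\subset(1+\varepsilon)S$ and \eqref{eq:Lip}. For the second, let $M_{ij}$ be the $i$-th barycentric coordinate, with respect to $T$, of the $j$-th vertex of $S$. The matrix $M$ is nonnegative with column sums $1$, and $|\det M|=\vol_n(S)/\vol_n(T)$.

Suppose $|\det M|\geq1-2\varepsilon$. By Hadamard's inequality, each column has Euclidean norm at least $1-2\varepsilon$. So $M=I+O(\varepsilon)$ after reordering the vertices of $T$, and
$$
\det M=1-\sum_{i\neq j}M_{ij}+O(\varepsilon^2).
$$
The condition $q\in T$ gives $\frac{1+\varepsilon}{n}\sum_{j\neq0}M_{0j}\geq\varepsilon M_{00}$, whence $\det M\leq1-n\varepsilon+O(\varepsilon^2)$.

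In every case, therefore, $|\det M|\leq1-2\varepsilon+O(\varepsilon^2)$. Since $\vol_n(L_\varepsilon)=(1+\varepsilon)\vol_n(S)$, we get $\vol_n(L_\varepsilon)/\vol_n(T)\leq1-\varepsilon+O(\varepsilon^2)$.
\end{proof}

\begin{remark}
Kotrbat\'y \cite[Section 5]{Kot} suggested that the quantities $\Gamma(K)$ for different partitions might be comparable. For $p=1$ they are not. Indeed, \eqref{eq:BM} and (a) show that $\delta(K_\varepsilon)$ has exact order $\varepsilon^\kappa$. So $\binom nk^{-1}V(-K[k],K[n-k])$ is strictly increasing in $1\leq k\leq n/2$ for $K=K_\varepsilon$ with $\varepsilon$ small. For centrally symmetric $K$ it is strictly decreasing in the same range.
\end{remark}

\section{Relation to the F\'ary--R\'edei conjecture}

We deduce Theorem \ref{thm:FR} from an estimate for an average over all translations.

\begin{theorem}\label{thm:average}
Let $A\subset B\subset\RR^d$ be convex bodies with $\dim A=n\geq2$ and $\dim B=d$. Let $0<t<1$ and $\sigma=\sqrt{(n+1)t(1-t)}$. Then the function
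$$
P(x)=\vol_d\big(t(x-A)\vee(1-t)(B-x)\big)
$$
satisfies
$$
\frac1{\vol_n(A)}\int_AP(x)\,dx\leq\min\Big\{1,\frac2\sigma\Big\}(1-t)^{d-n}\vol_d(B).
$$
\end{theorem}

By continuity, we may assume that $A$ and $B$ are polytopes with $A\subset\interior B$. We normalize the Lebesgue measures so that both have volume $1$. Identify $\RR^d$ with the hyperplane $\{\ell=1\}$ in $\RR^{d+1}$, where $\ell$ is the last coordinate, and let $\calA\subset\calB$ be the cones over $A\subset B$.

Let $Q$ be the polytope of linear functionals $f$ with $f\geq0$ on $B$ and $f\leq1$ on $A$. By linear programming duality,
$$
\varphi(z):=\min\{\ell(y)\mid y\in\calA,\ y-z\in\calB\}=\max_{f\in Q}f(z).
$$
Fix a measurable choice $y(z)$ of a minimizer. Every $f\in Q$ with $f(z)=\varphi(z)$ satisfies
\begin{equation}\label{eq:slack}
f(y(z))=\ell(y(z)),\qquad f(y(z)-z)=0.
\end{equation}

Put $\lambda(v)=e^v/(1+e^v)$ and write $t=\lambda(v_0)$. For a real parameter $v$, we abbreviate $a=\lambda(v)$ and $b=1-a$. The gauge function of $aA\vee(-bB)\subset\RR^{d+1}$ is
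$$
N_v(z)=\frac{\ell(y(z))}a+\frac{\ell(y(z)-z)}b=\frac{\varphi(z)-a\ell(z)}{ab}.
$$
For $v=v_0$, the projection of this body along $x\in A$ onto $\ker\ell$ has volume $P(x)$. Hence
\begin{equation}\label{eq:P}
P(x)=\frac1{d!}\int_{\ker\ell}\max_{r\in\RR}e^{-N_{v_0}(w+rx)}\,dw.
\end{equation}

The normal cone $W$ of an edge $[f_W,f_W']$ of $Q$ will be called a \emph{wall}. Put $e_W=f_W'-f_W$, and let $\mu_W$ be the Lebesgue measure on $W$ normalized by $dz=d\mu_W\,de_W$. For $x\in A$, let $I_W(x)$ be the set of $s\in\RR$ such that $\lambda(s)$ lies between $f_W(x)$ and $f_W'(x)$.

Along a line $w+\RR x$, the slope of $\varphi$ increases from $0$ to $1$. For all but finitely many $s$, it passes the value $\lambda(s)$ at a unique point $z_s(w)$. For almost all $w$, this point lies on exactly one wall $W$, and $s\in I_W(x)$. Define
\begin{equation}\label{eq:Theta}
\begin{split}
\Theta_x(v,s)&=\frac1{d!}\int_{\ker\ell}e^{-N_v(z_s(w))}\,dw\\
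&=\frac1{d!}\sum_{W:\,s\in I_W(x)}|e_W(x)|\int_We^{-N_v}\,d\mu_W.
\end{split}
\end{equation}
By \eqref{eq:slack}, a wall is generated by some vertices of $A$ and of $-B$. The function $N_v$ is linear on the wall and takes the values $1/a$ and $1/b$, respectively, at these generators. Triangulating the walls, we find
\begin{equation}\label{eq:poly}
\Theta_x(v,s)=\sum_{j=0}^dc_j(x,s)\,a^jb^{d-j},\qquad c_j(x,s)\geq0.
\end{equation}

\begin{lemma}\label{lem:pointwise}
For $x\in A$ one has $P(x)\leq(1-t)^{d-n}$ and
$$
P(x)\leq\Theta_x(v_0,s)+\frac{|\lambda(s)-t|}{t(1-t)}(1-t)^{d-n}.
$$
\end{lemma}

\begin{proof}
We start with the classical argument of Rogers and Shephard. The map
\begin{equation}\label{eq:RSmap}
\RR^{d+1}\times\calA\to\calA\times\calB,\qquad(z,Y)\mapsto(y(z)+Y,\ y(z)-z+Y),
\end{equation}
is injective and preserves measure. The function $e^{-\ell(Y_1)/a-\ell(Y_2)/b}$ on $\calA\times\calB$ has integral $n!\,a^{n+1}d!\,b^{d+1}$, and its pullback is $e^{-N_v(z)}e^{-\ell(Y)/(ab)}$. Therefore
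\begin{equation}\label{eq:mass}
\frac1{d!}\int e^{-N_v(z)}\,dz\leq b^{d-n}.
\end{equation}

We have $N_v(x)\leq1/a$ and $N_v(-x)\leq1/b$. So the integral of $e^{-N_v}$ over a line $w+\RR x$ is at least $a+b=1$ times its maximum on that line. With \eqref{eq:P} and \eqref{eq:mass}, this gives the first claim.

Between $z_s(w)$ and the nearest minimizer of $N_{v_0}$ on the line, the slope of $N_{v_0}$ has absolute value at most $|\lambda(s)-t|/(t(1-t))$. Integrate the derivative of $e^{-N_{v_0}}$ over this segment, then integrate over $w$ and use \eqref{eq:mass}. This gives the second claim.
\end{proof}

The factor $1/\sigma$ comes from the next lemma.

\begin{lemma}\label{lem:crossing}
For every bounded interval $U\subset\RR$ of length $|U|>0$,
$$
\frac{n+1}{|U|}\int_U\int_U\int_Aa\,b^{n+1-d}\,\Theta_x(v,s)\,dx\,ds\,dv\leq2.
$$
\end{lemma}

\begin{proof}
Let $X_1\in A$ and $X_2\in B$ be independent and uniformly distributed. For $u\in\RR$, let $f_u\in Q$ maximize $f(e^uX_1-X_2)$. Almost surely, $u\mapsto f_u$ is a step function whose jumps are transversal crossings of walls. Comparing the maximality of $f_u$ and $f_{u'}$ shows that $f_u(X_1)$ and $f_u(X_2)$ are nondecreasing in $u$. So is
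$$
r(u)=\log\frac{f_u(X_2)}{1-f_u(X_1)}\in[-\infty,\infty].
$$
This is well defined, because $X_2\in\interior B$ and so $f_u(X_2)=0$ only if $f_u=0$.

For a function $\rho\geq0$ on $\RR$, put
$$
R(\rho)=\sum_{\text{jumps }u}\rho(u)\,\big|[r(u-),r(u+)]\cap(u+U)\big|.
$$
The intervals $[r(u-),r(u+)]$ do not overlap. So $R(\mathbf 1_I)\leq|I|+|U|$ for every interval $I$. Integrating over superlevel sets, we get
\begin{equation}\label{eq:R}
R(\rho)\leq\int\rho+|U|\max\rho\qquad\text{for log-concave }\rho.
\end{equation}

Next let $(Y_1,Y_2)\in\calA\times\calB$ be random, with density
$$
\omega_v(Y_1,Y_2)=\frac{e^{-\ell(Y_1)/a-\ell(Y_2)/b}}{n!\,a^{n+1}d!\,b^{d+1}}.
$$
Then $X_i=Y_i/\ell(Y_i)$ are distributed as above and are independent of $u=\log(\ell(Y_1)/\ell(Y_2))$. The variable $u$ has density $\rho_v=\rho_0(\cdot-v)$, where $\rho_0(u)$ is proportional to the log-concave function $e^{(n+1)u}(1+e^u)^{-n-d-2}$.

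Put $z=Y_1-Y_2$. With $X_1$, $X_2$, and $\ell(Y_2)$ fixed, we have $\partial_ue_W(z)=e_W(Y_1)$. The change of variables formula therefore gives
$$
\mathbb E\,R(\rho_v)=\sum_W\int_W\int\omega_v\,|e_W(Y_1)|\,\big|[r(u-),r(u+)]\cap(u+U)\big|\,dY_1\,d\mu_W(z),
$$
where the inner integral is over those $Y_1\in\calA$ with $Y_2=Y_1-z\in\calB$.

We restrict the inner integral to the image of \eqref{eq:RSmap}, that is, to $Y_1=y(z)+\gamma x$ with $\gamma>0$ and $x\in A$. There $dY_1=\gamma^n\,d\gamma\,dx$. By \eqref{eq:slack}, both $f=f_W$ and $f=f_W'$ satisfy
$$
f(Y_2)=\gamma f(x),\qquad\ell(Y_1)-f(Y_1)=\gamma(1-f(x)).
$$
Hence $e_W(Y_1)=\gamma e_W(x)$, and $[r(u-),r(u+)]$ has the same real points as $u+I_W(x)$. Using
$$
\int_0^\infty\gamma^{n+1}e^{-\gamma/(ab)}\,d\gamma=(n+1)!\,(ab)^{n+2}
$$
and \eqref{eq:Theta}, we obtain
$$
\mathbb E\,R(\rho_v)\geq(n+1)\,a\,b^{n+1-d}\int_U\int_A\Theta_x(v,s)\,dx\,ds.
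$$

Finally, average over $v\in U$. The mean of the functions $\rho_v$ is a log-concave probability density bounded by $1/|U|$. By \eqref{eq:R}, the mean of the left-hand side is at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:average}]
By Lemma \ref{lem:pointwise}, we may assume $\sigma>2$. Put $h=1/\sigma$ and $U=[v_0-h,v_0+h]$. For $0\leq r\leq h$, convexity in $t$ of the middle expression gives
$$
\frac{\lambda'(v_0+r)+\lambda'(v_0-r)}{t(1-t)}=\frac{e^r}{(1-t+te^r)^2}+\frac{e^r}{(t+(1-t)e^r)^2}\leq2\cosh r\leq\frac{16}7.
$$
Since $\log(1-\lambda)$ has second derivative $-\lambda'$, integration yields
\begin{gather*}
\frac1{2h}\int_U\frac{|\lambda(s)-t|}{t(1-t)}\,ds\leq\frac47h,\\
\frac1{2h}\int_U\log b\,dv\geq\log(1-t)-\frac4{21(n+1)}.
\end{gather*}

By \eqref{eq:poly}, the function $v\mapsto ab^{n+1-d}\Theta_x(v,s)$ is a nonnegative combination of the functions $e^{(j+1)v}b^{n+2}$. Apply Jensen's inequality to each of them. As $n\geq2$, the mean over $v\in U$ is at least $e^{-16/63}>\frac34$ times the value at $v_0$. Lemma \ref{lem:crossing} therefore implies
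$$
\frac1{2h}\int_U\int_A\Theta_x(v_0,s)\,dx\,ds\leq\frac4{3h\sigma^2}(1-t)^{d-n}=\frac43h(1-t)^{d-n}.
$$
Averaging the second estimate of Lemma \ref{lem:pointwise} over $s\in U$ and $x\in A$, we conclude that
$$
\int_AP(x)\,dx\leq\Big(\frac43+\frac47\Big)h(1-t)^{d-n}\leq\frac2\sigma(1-t)^{d-n}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FR}]
Take $A=\Delta_pK$ and $B=K^p$. The number $P(x)$ is the volume of the projection of a fixed convex body along $x$, so $P$ is convex by Cauchy's projection formula. Its value at the centroid of $A$ is thus at most its mean. This gives the first inequality, and the case $p=1$, $t=\frac12$ is the final assertion of the theorem.

For the second inequality, recall from \cite[Theorem 1.4]{Kot} that
$$
V(-\Delta_pS_0[k],S_0^p[pn-k])=\binom nk\vol_n(S_0)^p.
$$
By monotonicity, $J_t(S_0)\geq(1-t)^{(p-1)n}M$, where $M=\max_k\binom nkt^k(1-t)^{n-k}$. The sum of a binomial variable with parameters $n,t$ and an independent uniform variable on $[0,1]$ has density at most $M$. So its variance $nt(1-t)+\frac1{12}$ is at least $1/(12M^2)$. Hence $1/M\leq\sqrt{1+12\sigma^2}$, and it remains to note that $\min\{1,2/\sigma\}\sqrt{1+12\sigma^2}\leq7$ for all $\sigma>0$.
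\end{proof}

\end{document}
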